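\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Covariant multi-differential operators]{Classification of conformally covariant multi-differential operators on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
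\keywords{Conformal group, covariant bi-differential operators, differential forms, generalized Verma modules, translation functors}
\subjclass[2020]{Primary 22E46. Secondary 17B10, 43A85, 58J70}

\begin{abstract}
The Rankin--Cohen brackets have conformally covariant analogues on the sphere $S^n$, which Ben Sa\"id, Clerc and Koufany extended to differential forms. For $n\geq3$ we determine all such operators. For any number of arguments, any irreducible tensor or spinor bundles and any complex weights, we give a formula for the dimension of the space of covariant multi-differential operators. We also show that this space is spanned by limits of an explicit rational family and by compositions of such limits with linear covariant operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Rankin--Cohen brackets} map pairs of densities on the line to densities and commute with the action of ${\rm SL}(2,\mathbb R)$. Ovsienko and Redou \cite{or} found their conformal analogues for densities of generic weights on $S^n$, and Beckmann and Clerc \cite{bc} recovered them as residues. Clerc \cite{cl} then treated all weights: the space of covariant bi-differential operators of a given even order between densities has dimension $1$, $2$ or $3$. Curved versions are due to Case, Lin and Yuan \cite{cly}.

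Less is known beyond line bundles. With the source operator method, Ben Sa\"id, Clerc and Koufany \cite{bck} constructed one family of covariant bi-differential operators on differential forms for each even order and each irreducible summand of $\Lambda^k\otimes\Lambda^\ell$. The method was applied to spinors in \cite{ck}. Kroeske \cite{kr} constructed bilinear operators between general irreducible bundles, with the expected multiplicity, after excluding certain weights. At such weights further operators can appear, for instance from the cup products of Calderbank and Diemer \cite{cd}. For three scalar arguments, Case and Cieslak \cite{cc} computed the generic dimension of a family of covariant operators, and stated the expectation that in general the dimension depends on the weights and can be computed. On the line the dimension is known for all weights: see \cite{kp} for two arguments, and see \cite{mt}, which reproves a result of Arnal and Ben Ammar, for any number.

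In this paper we solve the problem on $S^n$, $n\geq3$, with no restriction on the bundles, the weights, the order or the number of arguments. Theorem \ref{dim} gives the \emph{dimension} of the space of covariant operators in terms of multiplicities of finite-dimensional representations. Theorem \ref{span} \emph{constructs all of them}, in the form of a spanning set.

Both results rest on a cohomological description. The covariant operators form the middle relative Lie algebra cohomology of a tensor product of generalized Verma modules, and the generic dimension is the Euler characteristic. (An Euler characteristic plays the same role, for a different complex, in \cite{cc}.) The \emph{main identity}, Theorem \ref{main}, computes all the other cohomology groups. The use of wall-crossing and of deformed Verma modules is modelled on the study of extensions between two Verma modules by Gabber and Joseph \cite{gj} and Shelton \cite{sh}. What makes it effective for tensor products is Lemma \ref{clean}.

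Section 2 collects the results that we quote. Sections 3 and 4 treat non-regular and regular infinitesimal characters. The dimension formula is proved in Section 5 and the operators are constructed in Section 6. In Section 7 we return to differential forms and make the answer explicit for the target $\Lambda^{k+\ell}$ considered in \cite{bck}.

\section{Background on the principal series and generalized Verma modules}

Let $n\geq3$ and $r=\lfloor n/2\rfloor$. Let $G={\rm Spin}_0(1,n+1)$ and write $S^n=G/P$. The complexified Lie algebras are
$$\g=\nb\oplus\lf\oplus\n,\qquad \p=\lf\oplus\n,\qquad \lf=\C H\oplus\mathfrak{so}(n,\C),$$
with ${\rm ad}\,H=1$ on $\n$. The letters $U,V,W$ denote irreducible finite-dimensional $\lf$-modules, and $E$ denotes a finite-dimensional $\g$-module. Write $V=(\sigma\otimes\chi_\Delta)^*$, where $\sigma$ is an irreducible representation of ${\rm Spin}(n)$ and $H$ acts on $V$ by $-\Delta\in\C$. Put
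$$I(V)=\Ind_P^G(\sigma\otimes\chi_\Delta\otimes1),\qquad M(V)=\mathcal U(\g)\otimes_{\mathcal U(\p)}V,\qquad V^\dagger=V^*\otimes\Lambda^n\nb .$$
Induction is smooth and unnormalized, as in \cite{bck}. We call $M(V)$ a Verma module. For a virtual $\lf$-module $A$, let $\langle A\rangle$ be the multiplicity of $\Lambda^n\nb$ in $A$.

For $s\geq2$, let $\BB(V_1,\dots,V_s)$ be the space of $G$-covariant multi-differential operators
$$I(V_1)\times\dots\times I(V_{s-1})\longrightarrow I(V_s^\dagger).$$
Bi-differential operators correspond to $s=3$. Since $P$ is connected, the duality theorem of \cite[Part I]{kp} gives
\begin{equation}\label{dual}
\BB(V_1,\dots,V_s)\simeq\Hom_\g\big(M(V_s^\dagger),M(V_1)\otimes\dots\otimes M(V_{s-1})\big).
\end{equation}
These operators have total order $n-\Delta_1-\dots-\Delta_s$.

The \emph{parameter} $x=(x_0\,|\,x_1,\dots,x_r)$ of $V$ is its highest weight plus $\rho=(\frac n2,\frac n2-1,\dots,\frac n2-r)$, so that $x_0=\frac n2-\Delta$. The \emph{shadow} $\wt V$ has parameter $\wt x=(-x_0\,|\,x_1,\dots,x_{r-1},(-1)^{n+1}x_r)$. We use three terms.
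\begin{itemize}
\item $V$ is \emph{regular} if $x$ is Weyl conjugate to $\xi$, where $\xi-\rho$ is the highest weight of an irreducible finite-dimensional $\g$-module $F_V$. The parameters attached to $\xi$ are $x^{(i)}=(\xi_i\,|\,\xi_0,\dots,\widehat{\xi_i},\dots,\xi_r)$, said to have \emph{degree} $i$, and $\wt x^{(i)}$, of degree $n-i$, for $0\leq i\leq r$. Note that $\deg V^\dagger=n-\deg V$ and $F_{V^\dagger}=F_V^*$. If $V$ is not regular we put $F_V=0$.
\item $V$ is \emph{middle} if $n$ is even and $V$ is regular of degree $r$. Its \emph{sign} is the sign of $x_r$.
\item $V$ is \emph{resonant} if $x_0>0$, $x_0-x_1\in\frac n2+\mathbb Z$, and $V$ is not middle. A regular $V$ is resonant exactly when $n$ is even and $\deg V<r$.
\end{itemize}

Let $\OO$ be the category of $\g$-modules that are direct sums of finite-dimensional $H$-eigenspaces, with eigenvalues in finitely many sets $c-\mathbb N$. It is stable under tensor products and under the usual duality $X\mapsto X^\vee$, which preserves characters and tensor products. We say that $V$ and $W$ are in the same \emph{block} if their parameters are Weyl conjugate and congruent modulo the root lattice. The block of a regular $V$ consists of the $W$ with $F_W=F_V$. The block of any other $V$ is contained in $\{V,\wt V\}$. Every $X\in\OO$ is the direct sum of its block components, and these have finite length, so that \cite[Chapter 9]{hu} applies to them. We shall use the following known results.

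\smallskip
(A) \emph{Linear operators} (\cite{boc,bes}; see also \cite{es}). For $W\not\simeq V$, the space $\Hom_\g(M(W),M(V))$ has dimension $1$ if $V,W$ lie in the same regular block and $\deg W=\deg V+1$, or if $V$ is resonant and $W=\wt V$. Otherwise it is zero. In particular $M(V)$ is simple if $V$ has degree $n$, or is neither regular nor resonant.

\smallskip
(B) \emph{Translation} (\cite[Chapters 7 and 9]{hu}). An \emph{edge} of a regular block is a pair $(V,V')$ with $\deg V'=\deg V+1$. Its parameters are $w\xi$ and $ws_\alpha\xi$ for a simple root $\alpha$, its \emph{label}. The edge $(x^{(i)},x^{(i+1)})$ has label $e_i-e_{i+1}$. The last simple root labels $(x^{(r)},\wt x^{(r)})$ for odd $n$ and $(x^{(r-1)},\wt x^{(r)})$ for even $n$. An edge and its shadow have the same label.

Let $T_\alpha$ and $T^\alpha$ be the translation functors onto and out of the $\alpha$-wall. They are exact and biadjoint, and are direct summands of functors $E\otimes\cdot$. One has $T_\alpha M(V)=0$ unless $V$ lies on an edge with label $\alpha$. For such an edge $(V,V')$ there is a non-regular $U$ with $T_\alpha M(V)=T_\alpha M(V')=M(U)$, and an exact sequence
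\begin{equation}\label{wall}
0\to M(V)\to T^\alpha M(U)\to M(V')\to0 .
\end{equation}
The shadow edge gives $\wt U$. Inspection of the parameter shows that $U$ is resonant if and only if $n$ is even and $\deg V<r$.

\smallskip
(C) \emph{Projective functors} (\cite{bg}; see also \cite[Chapter 10]{hu}). Consider the component of $E\otimes\cdot$ from the regular block of $F$ to that of $F'$. In the split Grothendieck group of projective functors, it is an integer combination of the translation equivalence and of its compositions with non-empty products of functors $T^\alpha T_\alpha$. These products kill finite-dimensional modules, so the coefficient of the equivalence is $[E\otimes F:F']$. Hence, if a function $\phi$ on the modules of the block of $F'$ is additive on direct sums and vanishes on all $T^\alpha Y$, then for $F_V=F$
\begin{equation}\label{BG}
\phi\big(E\otimes M(V)\big)=[E\otimes F:F']\;\phi\big(M(V^\circ)\big).
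\end{equation}
Here $\phi$ is extended by zero to the other blocks, and $V^\circ$ is the element of the block of $F'$ with the same degree as $V$, and the same sign if $V$ is middle.

\section{Relative cohomology and torsion modules}

For $X\in\OO$ define the finite-dimensional spaces and the integers
$$\HH^p(X)=H^{n+p}(\g,\lf;X),\qquad h^p(X)=\dim\HH^p(X),\qquad \chi(X)=\sum_p(-1)^ph^p(X).$$
Poincar\'e duality and Shapiro's lemma \cite{kv} identify $\HH^p(M(V)\otimes X)$ with $H_{n-p}(\p,\lf;V\otimes X)$. Since $H_{n-p}(\n,X)\simeq H^p(\n,X)\otimes\Lambda^n\n$, we get
\begin{equation}\label{shap}
\HH^p(M(V)\otimes X)\simeq\Hom_\lf\big(V^\dagger,H^p(\n,X)\big)\simeq\Ext^p_\OO\big(M(V^\dagger),X\big).
\end{equation}
This space vanishes for $p<0$ and \emph{depends only on the $\p$-module structure of $X$}. By \eqref{dual},
\begin{equation}\label{BH}
\BB(V_1,\dots,V_s)\simeq\HH^0\big(M(V_1)\otimes\dots\otimes M(V_s)\big).
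\end{equation}
Recall that a module is \emph{tilting} if it and its dual have finite filtrations by Verma modules. A simple Verma module is tilting.

\begin{lemma}\label{basic} Let $X\in\OO$.
\begin{enumerate}[\rm(i)]
\item $\chi(M(V)\otimes M(U)\otimes X)=\langle V\otimes U\otimes X\rangle$.
\item $h^p(M(V)\otimes E)=\dim(F_V\otimes E)^\g$ if $V$ is regular of degree $n-p$, and is $0$ otherwise.
\item $\HH^p(M(V)^\vee\otimes X)=0$ for $p>0$. If $T$ is tilting, then $\HH^p(T\otimes X)=0$ for $p\neq0$, so that $\HH^0(T\otimes\cdot)$ is exact.
\item Let $Y$ lie on the $\alpha$-wall of the block of $F$, and let $X$ lie in the block of $F^*$. Then $\HH^p(T^\alpha Y\otimes X)\simeq\HH^p(Y\otimes T_{\alpha^*}X)$, where $\alpha^*=-w_0\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{shap}, as $M(U)=S(\nb)\otimes U$ and $\sum(-1)^p\Lambda^p\n^*\otimes S(\nb)=\C$. Statement (ii) is Kostant's theorem \cite{ko}. Poincar\'e duality gives $h^p(X^\vee)=h^{-p}(X)$, whence (iii). By \eqref{shap} and induction on highest weights, $\HH^p(X'\otimes X'')=0$ if $X'$ and $X''$ lie in blocks that are not exchanged by $\dagger$. So both sides of (iv) equal $\HH^p(Y\otimes E\otimes X)$, where $E$ is the module that defines $T^\alpha$ and $T_{\alpha^*}$.
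\end{proof}

A module of finite length is finitely generated over the polynomial ring $R=S(\nb)$, and its rank depends only on its character. Call it \emph{torsion} if this rank is zero. Torsion modules are stable under subquotients, extensions, duality and $E\otimes\cdot$. Call $X\in\OO$ \emph{clean} if it has no non-zero map to a torsion module. By adjunction, $E\otimes X$ is then clean. A module $X$ of finite length has a largest torsion quotient $\tau X$, and the kernel of $X\to\tau X$ is clean. Thus $\tau$ commutes with $E\otimes\cdot$, $T_\alpha$ and $T^\alpha$.

\begin{lemma}\label{clean}
Let $X,Y$ be modules of finite length with no non-zero finite-dimensional quotient. Then $X\otimes Y\otimes Z$ is clean for every $Z\in\OO$.
\end{lemma}

\begin{proof}
By duality it suffices to show that $X^\vee\otimes Y^\vee\otimes Z^\vee$ is torsion-free over $R$. The associated primes of $X^\vee$ are homogeneous and ${\rm SO}(n,\C)$-stable, so each of them defines $\C^n$, the null cone or $\{0\}$. The vectors of $X^\vee$ killed by a power of $\nb$ form a finite-dimensional $\g$-submodule, which is zero. Hence $\{0\}$ does not occur, and likewise for $Y^\vee$.

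The associated primes of the $R\otimes R$-module $X^\vee\otimes Y^\vee$ define products of two of these varieties. A non-zero $f\in R$ acts as the polynomial $f(\zeta+\zeta')$. It vanishes identically on no such product, because every vector is a sum of two null vectors. So $f$ is injective on $X^\vee\otimes Y^\vee$. For the grading of $Z^\vee$ by $H$, the action of $f$ on $X^\vee\otimes Y^\vee\otimes Z^\vee$ is triangular with diagonal $f\otimes1$, so it is injective too.
\end{proof}

\begin{lemma}\label{sing}
Suppose that $U$ is not regular.
\begin{enumerate}[\rm(i)]
\item If $U$ is resonant, then $\tau M(U)=M(U)/M(\wt U)$ is simple, and every non-split extension of $M(\wt U)$ by $M(U)$ in $\OO$ is tilting.
\item $\HH^p(M(U)\otimes X)=0$ for $p\geq2$. This also holds for $p=1$ if $U$ is not resonant or $X$ is clean.
\item If $X$ has finite length, then $h^1(M(U)\otimes X)=-\frac12\chi(\tau M(U)\otimes\tau X)$.
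\end{enumerate}
\end{lemma}

\begin{proof}
If $U$ is not resonant, then $M(U)$ is simple, $\tau M(U)=0$, and Lemma \ref{basic}(iii) applies.

Let $W$ be resonant and not regular, and put $M^+=M(W)$, $M^-=M(\wt W)$. Simple modules have no self-extensions, so by (A) the quotient $S=M^+/M^-$ is simple. It is torsion, and $S$, $M^-$ are the only simple modules of the block. The module $M^+$ is projective. By BGG reciprocity the projective cover of $M^-$ is an extension
$$0\to M^+\to P^-\to M^-\to0 .$$
It is uniserial with socle $M^-$, so it embeds in the injective hull $(P^-)^\vee$. Hence it is self-dual and tilting. The sequence is a projective resolution, so $\Ext^p(M^-,\cdot)=0$ for $p\geq2$ and $\Ext^1(M^-,S)=\C$. The right exact functor $\Ext^1(M^-,\cdot)$ kills $P^-$. It therefore kills the clean modules of the block, which are quotients of sums of copies of $P^-$. If $X$ lies in the block and $\tau X=S^j$, it follows that $\dim\Ext^1(M^-,X)=j$. In particular $P^-$ is the only non-split extension of $M^-$ by $M^+$.

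Taking $W=U$ gives (i). Taking $\wt W=U^\dagger$ gives (ii) by \eqref{shap}. It also gives (iii), because $\chi(\tau M(U)\otimes S)=\langle(U-\wt U)\otimes(W-\wt W)\rangle=-2$.
\end{proof}

\section{The regular blocks}

Define a virtual $\lf$-module by
\begin{equation}\label{C}
C(V)=\begin{cases}V-\wt V&\text{if $V$ is resonant,}\\
V-W_{r+1}+W_{r+2}-\dots+(-1)^rW_n&\text{if $V$ is middle,}\\
0&\text{otherwise,}\end{cases}
\end{equation}
where $W_i$ is the element of degree $i$ in the block of $V$. We identify virtual $\lf$-modules with classes of $\g$-modules of finite length through $V\mapsto[M(V)]$.

In the block of $F$, a class killed by all $T_\alpha$ has opposite coefficients at the two ends of every edge. By Weyl's character formula it is a multiple of $[F]$. In particular, a module killed by all $T_\alpha$ is finite-dimensional.

\begin{lemma}\label{tau}
We have $[\tau M(V)]=C(V)$, except that $\tau M(V)=F_V$ if $n$ is odd and $V$ has degree $0$.
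\end{lemma}

\begin{proof}
The non-regular case is contained in (A) and Lemma \ref{sing}. Let $V$ be regular. We claim that $T_\alpha C(V)=C(T_\alpha V)$, with $C(0)=0$. If $n$ is odd or $\deg V>r$, both sides vanish by (B). If $V$ is resonant, then $T_\alpha V$ is zero or resonant, and $T_\alpha$ commutes with shadows. Let $V$ be middle. The $r$ edges of the chain $V,W_{r+1},\dots,W_n$ have distinct labels. If $\alpha$ is one of them, the ends of that edge cancel in $T_\alpha C(V)$, the other terms are killed, and $T_\alpha V$ is zero or not resonant. The remaining simple root labels $(W_{r-1},V)$ and $(\wt V,W_{r+1})$. For it, $U=T_\alpha V$ is resonant and $T_\alpha C(V)=U-\wt U$. This proves the claim.

Since $\tau$ commutes with $T_\alpha$, the class $[\tau M(V)]-C(V)$ is a multiple of $[F_V]$. To conclude, note that $F_V$ occurs in $M(V)$ and in $\tau M(V)$ once if $\deg V=0$, and not at all otherwise.
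\end{proof}

The next lemma follows from \eqref{wall} and Lemma \ref{sing}(ii), since $T^\alpha M(U)$ is a direct summand of $M(U)\otimes E$ for some $E$.

\begin{lemma}\label{shift}
In the situation of \eqref{wall}, for $p\geq2$,
$$\HH^p(T^\alpha M(U)\otimes X)=0,\qquad h^p(M(V')\otimes X)=h^{p+1}(M(V)\otimes X).$$
Both statements also hold for $p=1$ if $n$ is odd, or $\deg V\geq r$, or $X$ is clean.
\end{lemma}

The algebra $H^*(\g,\lf;\C)$ is the cohomology of the complex quadric of dimension $n$, and $H^*(\g,\lf;E)=E^\g\otimes H^*(\g,\lf;\C)$ (see \cite{bw}). The hyperplane class $\omega$ spans $H^2(\g,\lf;\C)$. It acts on every $\HH^*(X)$ and commutes with induced maps and connecting maps.

\begin{lemma}\label{zero}
Let $V$ have degree $0$. Put $M=M(V)$, $F=F_V$ and $K=\ker(M\to F)$.
\begin{enumerate}[\rm(i)]
\item As a $\p$-module, $M=F\oplus K$.
\item There are natural maps $\gamma:\HH^p(K\otimes X)\to\HH^{p+1}(F\otimes X)$ that are bijective for $p\geq2$, and also for $p=1$ if $n$ is odd or $X$ is clean.
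\item If $\partial:\HH^{p-1}(F\otimes X)\to\HH^p(K\otimes X)$ is the connecting map, then $\gamma\partial=c\,\omega$ for a constant $c\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functor $\Hom_\p(F,\cdot)=\Hom_\g(M(\C),F^*\otimes\cdot)$ is exact on $\OO$, since $M(\C)$ is projective.

(ii) Put $L=K$ if $n$ is odd. If $n$ is even, put $\wt M=M(\wt V)$ and $L=K/\wt M$; then $\wt M$ is simple and $M/\wt M=\tau M$ by Lemma \ref{tau}. Exactly one $T_\alpha$ is non-zero on $M$, and it takes $L$ to a simple module, by (A) and Lemma \ref{sing}(i). As $F$ does not occur in $L$, the module $L$ is simple, hence self-dual. Let $\gamma$ be the composite
$$\HH^p(K\otimes X)\to\HH^p(L\otimes X)\to\HH^p(K^\vee\otimes X)\to\HH^{p+1}(F\otimes X),$$
where the last arrow comes from $0\to F\to M^\vee\to K^\vee\to0$. By Lemma \ref{basic}(iii), the outer arrows are bijective for $p\geq1$. The middle arrow is always bijective for odd $n$. For even $n$ we have $K^\vee/L=\wt M$, so it is bijective for $p\geq2$, and for $p=1$ provided that
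\begin{equation}\label{onto}
\HH^0(K^\vee\otimes X)\to\HH^0(\wt M\otimes X)
\end{equation}
is onto.

Let $X$ be clean; we may assume that it lies in the block of $F^*$. The cokernel of the adjunction map $\bigoplus_\alpha T^\alpha T_\alpha X\to X$ is killed by all $T_\alpha$, so it is finite-dimensional and hence zero. Since $\HH^0(\wt M\otimes\cdot)$ is exact, it suffices to check \eqref{onto} for $T^\alpha T_\alpha X$. There the cokernel embeds in
$$\HH^1(L\otimes T^\alpha T_\alpha X)\simeq\HH^1(K\otimes T^\alpha T_\alpha X)\simeq\HH^1(T_{\alpha^*}M\otimes T_\alpha X),$$
which vanishes by Lemma \ref{sing}(ii).

(iii) The map $\gamma\partial$ is the product with a class in $\Ext^2_{\g,\lf}(F,F)=\C\omega$. This class is the image of the non-zero map $K\to L\to K^\vee$ under the connecting maps
$$\Hom_\g(K,K^\vee)\to\Ext^1_{\g,\lf}(K,F)\to\Ext^2_{\g,\lf}(F,F).$$
Both are injective, because $\Hom_\g(K,M^\vee)=0$ and $\Ext^1_{\g,\lf}(M,F)=0$.
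\end{proof}

\section{The main identity and the dimension formula}

Define $\kappa(V,U)=\kappa(U,V)$ by
$$\kappa(V,U)=\begin{cases}(-1)^{r-i}&\text{if one is middle and the other has degree $i<r$,}\\
1&\text{if both are middle and $V$, $U^\dagger$ have the same sign,}\\
0&\text{otherwise,}\end{cases}$$
and, with $C$ as in \eqref{C}, put
\begin{equation}\label{nu}
\nu(V,U;E)=\tfrac12\Big(\kappa(V,U)\dim(F_V\otimes F_U\otimes E)^\g-\big\langle C(V)\otimes C(U)\otimes E\big\rangle\Big).
\end{equation}
The Weyl group element $x\mapsto\wt x$ preserves the character of $E$, so $\langle\wt V\otimes\wt U\otimes E\rangle=\langle V\otimes U\otimes E\rangle$. If $V$ and $U$ are both resonant, \eqref{nu} therefore becomes
\begin{equation}\label{nures}
\nu(V,U;E)=\langle\wt V\otimes U\otimes E\rangle-\langle V\otimes U\otimes E\rangle .
\end{equation}

Fix $V_1,\dots,V_s$ with $s\geq2$, and write $M_a=M(V_a)$, $F_a=F_{V_a}$. Let $F_a^0=F_a$ if $V_a$ has degree $0$, and $F_a^0=0$ otherwise. Put
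$$N=\dim(F_1\otimes\dots\otimes F_s)^\g,\qquad d=\sum_a\deg V_a,\qquad \nu_{ab}=\nu\Big(V_a,V_b;\bigotimes_{c\neq a,b}F_c^0\Big).$$
Let $\varepsilon=1$ if $n$ is even and all $V_a$ have degree $0$, and $\varepsilon=0$ otherwise. If some $V_a$ is not regular, then $N=0$ and all terms containing $N$ are understood to be zero. A binomial coefficient with negative lower index is zero.

\begin{theorem}\label{main}
For every $p\geq1$,
$$h^p(M_1\otimes\dots\otimes M_s)=\binom{s-1}{n-d-p}N+\one_{p=1}\Big(\sum_{a<b}\nu_{ab}-\varepsilon\binom{s-1}2N\Big).$$
\end{theorem}

We have $\sum_{p\geq1}(-1)^{p-1}\binom{s-1}{n-d-p}=\binom{s-2}{n-d-1}$. Together with \eqref{BH} and Lemma \ref{basic}(i), this yields the dimension formula.

\begin{theorem}\label{dim}
For $n\geq3$, $s\geq2$ and arbitrary $V_1,\dots,V_s$,
\begin{align*}
\dim\BB(V_1,\dots,V_s)={}&\big\langle V_1\otimes\dots\otimes V_s\otimes S(\nb)^{\otimes(s-2)}\big\rangle\\
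&+\binom{s-2}{n-d-1}N+\sum_{a<b}\nu_{ab}-\varepsilon\binom{s-1}2N .
\end{align*}
\end{theorem}

The first term is the generic dimension. It is the dimension of the space of ${\rm Spin}(n)$-invariants in $\sigma_1\otimes\dots\otimes\sigma_s\otimes S^q(\C^n\otimes\C^{s-2})$, where $q$ is the order. The other terms vanish unless all $V_a$ are regular, or $s-2$ of them have degree $0$ and the other two are resonant or middle.

We prove Theorem \ref{main} with the help of three lemmas. Consider products $Y=Y_1\otimes\dots\otimes Y_u\otimes E$ in which each $Y_a$ is a Verma module or a module $K$ as in Lemma \ref{zero}, and the number $v$ of Verma factors is at least $1$. Let $d(Y)$ be the sum of the degrees, each $K$ counting for $1$. Let $N(Y)$ be the dimension of the space of invariants in the product of $E$ and the finite-dimensional modules $F_V$ attached to the $Y_a$. Put
$$e^p(Y)=\binom{v-1}{n-d(Y)-p}N(Y),\qquad \delta(Y)=h^1(Y)-e^1(Y).$$

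\begin{lemma}\label{high}
We have $h^p(Y)=e^p(Y)$ for $p\geq2$. Moreover $\delta(Y)=0$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $u=1$;
\item $n$ is odd and all the Verma factors are regular;
\item at least three of the $Y_a$ have no non-zero finite-dimensional quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u=1$, then $h^p=e^p$ for all $p$ by Lemma \ref{basic}(ii). If some factor is not regular, both sides vanish for $p\geq2$ by Lemma \ref{sing}. Otherwise we use three operations:
\begin{itemize}
\item lower the degree of a Verma factor by one, and raise $p$ by one;
\item replace a factor $K$ by $F$, and raise $p$ by one;
\item if $v\geq2$, replace a Verma factor of degree $0$ by $F\oplus K$, and add the values for the two products.
\end{itemize}
They preserve $e^p$, the last one by Pascal's rule. They preserve $h^p$ for $p\geq2$, by Lemmas \ref{shift} and \ref{zero} and by \eqref{shap}. Induction on $v$, and for fixed $v$ on $d(Y)$, reduces the claim to $u=1$. For odd $n$ the same argument works for $p=1$, which gives (ii).

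In case (iii), single out one of the three factors. The product of all the other factors is clean by Lemma \ref{clean}. If the chosen factor is not regular, then $h^1=e^1=0$. Otherwise one of the first two operations applies to it with $p=1$.
\end{proof}

\begin{lemma}\label{two}
We have $\delta(M(V)\otimes M(U)\otimes E)=\nu(V,U;E)$.
\end{lemma}

\begin{proof}
Suppose that one of the modules, say $U$, is not regular. By Lemma \ref{sing}(iii), the left side is $-\frac12\chi(\tau M(V)\otimes\tau M(U)\otimes E)$, and Lemmas \ref{tau} and \ref{basic}(i) give the result. In the exceptional case of Lemma \ref{tau} both sides are zero, by Lemma \ref{basic}(ii). If $V,U$ are regular and $n$ is odd, both sides are zero as well.

Let $n$ be even and let $V,U$ be regular, of degrees $i,j$. The function
$$\phi(X)=h^1(X\otimes M(U))+\tfrac12\chi(\tau X\otimes\tau M(U))$$
on the block of $F_U^*$ vanishes on all $T^\alpha Y$, by Lemmas \ref{basic}(iv) and \ref{sing}(iii). In view of \eqref{BG} and the definition of $e^1$, it remains to show that
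\begin{equation}\label{kap}
\delta\big(M(V^\circ)\otimes M(U)\big)+\tfrac12\langle C(V^\circ)\otimes C(U)\rangle=\tfrac12\kappa(V,U).
\end{equation}
We compute $h^0(M(V^\circ)\otimes M(U))=\dim\Hom_\g(M(U^\dagger),M(V^\circ))$ in two ways. The Euler characteristic and Lemma \ref{high} give $\one_{V^\circ=U^\dagger}+\one_{i+j=n-1}+\delta$. By (A) it equals $\one_{V^\circ=U^\dagger}+\one_{i+j=n-1}+\one_{i=j<r}$. Hence
\begin{equation}\label{lin}
\delta\big(M(V^\circ)\otimes M(U)\big)=\one_{i=j<r}.
\end{equation}
Finally $\langle W\otimes W'\rangle=\one_{W'=W^\dagger}$. So $\langle C(V^\circ)\otimes C(U)\rangle$ equals $-2\cdot\one_{i=j}$ if $i,j<r$, and equals $\kappa(V,U)$ in all other cases. This proves \eqref{kap}.
\end{proof}

Let $K_a$ be the kernel of $M_a\to F_a^0$. Then $M_a=F_a^0\oplus K_a$ as a $\p$-module, and $K_a$ has no finite-dimensional composition factor.

\begin{lemma}\label{three}
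Let $n$ be even, let $V_1,V_2,V_3$ have degree $0$, and put $N'=\dim(F_1\otimes F_2\otimes F_3\otimes E)^\g$. Then
$$\delta(K_1\otimes K_2\otimes M_3\otimes E)=\nu(V_1,V_2;F_3\otimes E)-N'.$$
\end{lemma}

\begin{proof}
Write $KMF$ for $K_1\otimes M_2\otimes F_3\otimes E$, and so on, and let $\nu=\nu(V_1,V_2;F_3\otimes E)$. As $n\geq4$, we have $e^1(KKM)=e^1(MMF)=0$. Also $\HH^p(MFF)=\HH^p(FMF)=0$ for $p\leq3$. From the cohomology of the quadric, $h^p(FFF)$ is $0$ for odd $p$, is $2N'$ for $p=0$, and is $N'$ for $p=-2$ and $p=4$. Moreover $\omega^3:\HH^{-2}(FFF)\to\HH^4(FFF)$ is bijective.

By Lemmas \ref{clean} and \ref{zero}(ii), the maps $\gamma$ give, for $p\geq1$,
\begin{equation}\label{KKK}
\HH^p(KKK)\simeq\HH^{p+1}(KKF)\simeq\HH^{p+2}(KFF)\simeq\HH^{p+3}(FFF).
\end{equation}
Consider the connecting maps
$$\HH^{-2}(FFF)\to\HH^{-1}(KFF)\to\HH^0(KKF)\to\HH^1(KKK).$$
Followed by \eqref{KKK}, they give a non-zero multiple of $\omega^3$, by Lemma \ref{zero}(iii). So the last of them is onto. Since $\HH^2(KKK)=0$ by \eqref{KKK}, the long exact sequence in the third factor gives $h^1(KKM)=h^1(KKF)$.

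The long exact sequence in the second factor contains
\begin{multline*}
\HH^0(KFF)\to\HH^1(KKF)\to\HH^1(KMF)\\
\to\HH^1(KFF)\to\HH^2(KKF)\to\HH^2(KMF).
\end{multline*}
The outer terms vanish, since $h^0(KFF)=h^{-1}(FFF)$ and $h^2(KMF)=h^3(FMF)$. Next, $h^1(KFF)=h^0(FFF)=2N'$, and $h^2(KKF)=N'$ by \eqref{KKK}. Finally $h^1(KMF)=h^1(MMF)=\nu$ by Lemmas \ref{zero}(i) and \ref{two}. Hence $h^1(KKF)=\nu-2N'+N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{high} we need only compute $\delta(M_1\otimes\dots\otimes M_s)$. If $n$ is odd and all $V_a$ are regular, it vanishes, and so do $\varepsilon$ and the $\nu_{ab}$. We exclude this case from now on. Split $M_2,\dots,M_s$ as $\p$-modules. By \eqref{shap} and Pascal's rule,
$$\delta(M_1\otimes\dots\otimes M_s)=\sum_{J\subset\{2,\dots,s\}}\delta\Big(M_1\otimes\bigotimes_{b\in J}K_b\otimes\bigotimes_{c\notin J,\ c\neq1}F_c^0\Big).$$
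The term $J=\emptyset$ is zero. The term $J=\{b\}$ is therefore unchanged if $K_b$ is replaced by $M_b$, and it equals $\nu_{1b}$ by Lemma \ref{two}.

If some $V_a$ is not of degree $0$, we may assume that it is $V_1$. Then the terms with $|J|\geq2$ vanish by Lemma \ref{high}(iii), and $\nu_{bc}=0$ for $b,c\neq1$ because $F_1^0=0$. If all $V_a$ have degree $0$, then $n$ is even. The terms with $|J|\geq3$ vanish, and each of the $\binom{s-1}2$ terms $J=\{b,c\}$ equals $\nu_{bc}-N$ by Lemma \ref{three}.
\end{proof}

\section{The construction of the covariant operators}

Let $s\geq3$. We begin with generic weights, for which we use the well-known Casimir recursion (compare \cite{abrr,cd,kr}). Let $(X_j)$ and $(Y_j)$ be bases of $\n$ and $\nb$ that are dual for the invariant form inducing $\sum x_i^2$ on parameters. Let $x$ be the parameter of $V_1$. Comparing the Casimir elements of $\g$ and $\lf$, one sees that $\Box=\sum_jY_jX_j$ acts on an $\lf$-constituent of $M_1$ with parameter $y$ by the scalar $\frac12\sum_i(x_i^2-y_i^2)$. On $S^k(\nb)\otimes V_1$ these scalars lie in $kx_0+\mathbb Q$.

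Put $Z=M_2\otimes\dots\otimes M_{s-1}$. For $b\in\Hom_\lf(V_s^\dagger,V_1\otimes Z)$ define a map $V_s^\dagger\to M_1\otimes Z$ by
\begin{equation}\label{Phi}
\Phi(b)=\sum_{k\geq0}\Big(-(\Box^{-1}\otimes1)\sum_jY_j\otimes X_j\Big)^k\,b .
\end{equation}
The sum is finite and depends rationally on the $\Delta_a$.

\begin{proposition}\label{generic}
If $\Delta_1\notin\mathbb Q$, then $\Phi$ is an isomorphism from $\Hom_\lf(V_s^\dagger,V_1\otimes Z)$ onto $\BB(V_1,\dots,V_s)$.
\end{proposition}

\begin{proof}
By \eqref{dual}, an element of $\BB$ is an $\lf$-map $B:V_s^\dagger\to M_1\otimes Z$ whose image is killed by $\n$. Its components $B_k$ with values in $S^k(\nb)\otimes V_1\otimes Z$ satisfy $(X_j\otimes1)B_k=-(1\otimes X_j)B_{k-1}$. Applying $Y_j\otimes1$ and summing over $j$ gives $B=\Phi(B_0)$. So $B\mapsto B_0$ is injective, and it is bijective because the dimensions agree by Theorem \ref{dim}.
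\end{proof}

Now let the weights be arbitrary. Fix \emph{non-zero} complex numbers $c_1,\dots,c_s$ with sum $0$, and let $\Phi_t$ be the map \eqref{Phi} for the weights $\Delta_a+c_at$. A \emph{limit operator} is the value at $t=0$ of $\Phi_t(b(t))$, where $b(t)$ is a polynomial for which this expression has no pole at $0$. Limit operators belong to $\BB(V_1,\dots,V_s)$.

Through \eqref{BH}, a homomorphism $D:M(V_a')\to M(V_a)$ induces a map
$$D_*:\BB(V_1,\dots,V_a',\dots,V_s)\to\BB(V_1,\dots,V_s).$$
For $a<s$ it applies a linear covariant operator to the $a$-th argument. For $a=s$ it applies one to the result, by \eqref{shap} and Yoneda's lemma.

\begin{theorem}\label{span}
Every element of $\BB(V_1,\dots,V_s)$ is the sum of a limit operator and of at most $s$ terms $D_*B$, where $B$ is a limit operator and $D$ is one of the homomorphisms listed in {\rm(A)}.
\end{theorem}

We first introduce some notation. In the $a$-th position, let $M(V)_t$ be the Verma module over $\C[[t]]$ in which $\Delta$ is replaced by $\Delta+c_at$. Tensor products of such modules are taken over $\C[[t]]$. Translation functors and the sequence \eqref{wall} extend to this setting, blocks being defined modulo $t$; see \cite{gj}. Put $\mathbf M=\bigotimes M_a$ and $\mathbf M_t=\bigotimes M(V_a)_t$. As $\sum c_a=0$, the element $H$ is diagonalizable on $\mathbf M_t$, with eigenspaces that are free of finite rank. So the $\HH^p(\mathbf M_t)$ are finitely generated. Writing $\mathcal G=\HH^1(\mathbf M_t)$, we have an exact sequence
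\begin{equation}\label{bock}
\HH^0(\mathbf M_t)\to\HH^0(\mathbf M)\xrightarrow{\ \beta\ }\mathcal G\xrightarrow{\ t\ }\mathcal G\to\HH^1(\mathbf M).
\end{equation}
By rationality, Proposition \ref{generic} holds for $\Phi_t$ over $\C((t))$. Truncating $b(t)$ at a high order, we see that $\ker\beta$ is the space of limit operators. By Nakayama's lemma, $\HH^1(\mathbf M)=0$ implies $\mathcal G=0$. The sequence \eqref{bock} and this implication remain valid when a factor is replaced by one of the extensions below.

Let $V,V'$ lie in the same block, with $x_0\neq x_0'$. To $D:M(V')\to M(V)$ we attach
$$P(D)_t=\{(u,u')\in M(V)_t\oplus M(V')_t:\ u(0)=Du'(0)\}.$$
It is an extension of $M(V')_t$ by $M(V)_t$, the latter embedded by $u\mapsto(tu,0)$. Let $P(D)\in\OO$ be its reduction modulo $t$. If $V=V_a$, the extension has a connecting map $\partial_D$ with values in $\mathcal G$.

\begin{lemma}\label{ext}
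Every extension of $M(V')_t$ by $M(V)_t$ is of the form $P(D)_t$. If $D\neq0$, then $P(D)$ does not split. Moreover $\partial_D(B)=\beta(D_*B(0))$.
\end{lemma}

\begin{proof}
By definition, $P(D)_t$ is the pull-back of $0\to M(V)_t\xrightarrow{t}M(V)_t\to M(V)\to0$ along $u'\mapsto Du'(0)$. This gives the last statement. The eigenvalues of the Casimir element on $M(V)_t$ and $M(V')_t$ differ by $2c_a(x_0'-x_0)t$. So some central element $z$ acts on the first module by $t$ and on the second by $0$. It maps any extension to $M(V)_t$, and thereby exhibits it as such a pull-back. On $P(D)$ it acts as $P(D)\to M(V')\xrightarrow{D}M(V)\to P(D)$, whereas it acts by zero on the split extension.
\end{proof}

\begin{lemma}\label{long}
Let $n$ be even, let $U$ have degree $0$, and let $Q=P(D)$ for the embedding $D:M(\wt U)\to M(U)$. Then $\HH^1(Q\otimes M(V)\otimes E)=0$ for every regular $V$ of degree $i<r$.
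\end{lemma}

\begin{proof}
Since $T_\alpha D$ is injective, $T_\alpha Q=P(T_\alpha D)$ is zero or tilting, by Lemmas \ref{ext} and \ref{sing}(i). So \eqref{BG} applies to $\phi(X)=h^1(Q\otimes X)$, and we may replace $M(V)\otimes E$ by $M(V^\circ)$. Now $\HH^1(Q\otimes M(V^\circ))$ is the cokernel of
$$\HH^0\big(M(\wt U)\otimes M(V^\circ)\big)\to\HH^1\big(M(U)\otimes M(V^\circ)\big).$$
By \eqref{lin}, the target has dimension $\binom1{n-i-1}+\one_{i=0}=\one_{i=0}$. For $i=0$ it is $\Ext^1(M(\wt U),M(U))$, and the map sends the identity of $M(\wt U)$ to the class of $Q$, which is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
By \eqref{bock} and Lemma \ref{ext}, it suffices to show that $\mathcal G$ is the sum of the images of at most $s$ maps $\partial_D$. A single $\partial_D$ is onto if $\HH^1(P(D)\otimes\bigotimes_{c\neq a}M_c)=0$.

If some $M_a$ is simple, then $\mathcal G=0$. If some $V_a$ is resonant and not regular, take $D:M(\wt V_a)\to M_a$, for which $P(D)$ is tilting. Otherwise all $V_a$ are regular, of degree less than $n$, and in each position we may use the deformation of \eqref{wall}. By Lemma \ref{shift}, one of these maps is onto if $n$ is odd, or some degree is at least $r$, or two degrees are positive. In the last case we use a third position and Lemma \ref{clean}.

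After renumbering, we are left with the case where $n$ is even, $V_1,\dots,V_{s-1}$ have degree $0$ and $\deg V_s<r$. For $b\geq2$ put $E_b=\bigotimes_{c\neq1,b}F_c^0$, and let
$$\pi_b:\mathcal G\to\HH^1(M_1\otimes M_b\otimes E_b)$$
be the natural map. Let $\partial_0$ be the connecting map of the deformation of \eqref{wall} in the first position, whose middle term is $T^\alpha M(U)_t$ with $U$ resonant. We claim that
\begin{equation}\label{claim}
\bigcap_b\ker\pi_b\subset\operatorname{im}\partial_0 .
\end{equation}
The image of $\partial_0$ is the kernel of the map from $\mathcal G$ to
$$\mathcal G'=\HH^1\big(T^\alpha M(U)_t\otimes M(V_2)_t\otimes\dots\otimes M(V_s)_t\big).$$
Multiplication by $t$ on $M(U)_t$ factors through $P(D)_t$, where $D:M(\wt U)\to M(U)$ is the embedding, and $P(D)$ is tilting. Since $T^\alpha M(U)_t$ is a summand of $E\otimes M(U)_t$, it follows that $t\mathcal G'=0$. So the first map in
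$$\mathcal G'\to\HH^1\big(T^\alpha M(U)\otimes M_2\otimes\dots\otimes M_s\big)\to\bigoplus_b\HH^1\big(T^\alpha M(U)\otimes M_b\otimes E_b\big)$$
is injective. The second is injective too. To see this, replace $T^\alpha M(U)$ by $E\otimes M(U)$ and split $M_2,\dots,M_s$ as $\p$-modules. The kernel comes from the summands with at least two factors $K_b$, and these contribute nothing by Lemmas \ref{clean} and \ref{sing}(ii). This proves \eqref{claim}.

For $V_a$ of degree $0$, let $Q_a$ and $\partial_a$ be the extension and the connecting map attached to $M(\wt V_a)\to M_a$. They have two properties.

First, $\pi_b\partial_a$ is onto if $a\in\{1,b\}$. Indeed, write $\{1,b\}=\{a,a'\}$. As $M(\wt V_a)$ is simple, the source of $\partial_a$ maps onto $\HH^0(M(\wt V_a)\otimes M_{a'}\otimes E_b)$. This space maps onto $\HH^1(M_a\otimes M_{a'}\otimes E_b)$ by Lemma \ref{long}.

Second, $\pi_b\partial_a=0$ if $a\notin\{1,b\}$. Indeed $\Ext^1(M(\wt V_a),F_a)=0$ by Kostant's theorem, so $M_a\to F_a$ extends to $Q_a$.

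If $\deg V_s=0$, it follows that $(\pi_2,\dots,\pi_s)$ maps $\operatorname{im}\partial_2+\dots+\operatorname{im}\partial_s$ onto the direct sum of the targets. If $\deg V_s>0$, then $E_b=0$ for $b<s$, and $\pi_s\partial_1$ is onto. In both cases \eqref{claim} completes the proof.
\end{proof}

\section{Conformally covariant bi-differential operators on differential forms}

The representation $\pi^k_\lambda$ of \cite{bck} on $k$-forms is induced from $\sigma=\Lambda^k$ and $\Delta=\lambda+k$. Since $\Lambda^k\simeq\Lambda^{n-k}$, it is enough to describe $V=(\Lambda^k\otimes\chi_\Delta)^*$ for $k\leq n/2$. For $k<n/2$, the coordinates $x_1,\dots,x_r$ are those of $\rho$ with $\frac n2-k$ omitted. Hence $V$ is resonant exactly when $\frac n2-\Delta$ is a positive integer. It is regular exactly in the following cases:
\begin{itemize}
\item $\Delta\in\{k,n-k\}$, with degree $\Delta$ and $F_V=\C$;
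\item $\Delta=-j$ or $\Delta=n+j$ for an integer $j\geq1$, with degree $0$ or $n$ respectively, and $F_V$ of highest weight $(j,1^k,0,\dots,0)$.
\end{itemize}
For $k=n/2$ the same holds for each of the two halves of $\Lambda^k$, up to the sign of the last coordinate, and $\Delta=n/2$ is the middle case.

Theorems \ref{dim} and \ref{span} thus give all covariant bi-differential operators from $\pi^k_\lambda\otimes\pi^\ell_\mu$ to any principal series, for all $k,\ell,\lambda,\mu$. We work out the target $\Lambda^{k+\ell}$ in even order, for which \cite{bck} provides one operator. To shorten the formula we take $n$ large. Put
$$u_1=\tfrac n2-\lambda-k,\qquad u_2=\tfrac n2-\mu-\ell,\qquad u_3=\tfrac n2+2m-u_1-u_2 ,$$
and $(k_1,k_2,k_3)=(k,\ell,k+\ell)$. If $u,v$ are positive integers with $u+v<2m$, let
$$f(u,v)=\one_{\max(u,v)\leq m<u+v}+2\cdot\one_{\max(u,v)<m\leq u+v},$$
and let $f(u,v)=0$ for all other complex $u,v$.

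\begin{theorem}\label{forms}
Let $k,\ell,m\geq1$ and $n>2(k+\ell)+2$. For all $\lambda,\mu\in\C$, the space of covariant bi-differential operators from $\pi^k_\lambda\otimes\pi^\ell_\mu$ to $\pi^{k+\ell}_{\lambda+\mu+2m}$ has dimension
$$3+f(u_1,u_2)+f(u_1,u_3)+f(u_2,u_3)+\eta-N_0 .$$
Here $\eta=1$ if $k=\ell=1$, $m\geq2$ and $\lambda=\mu=-m$, and $\eta=0$ otherwise. If $n$ is even and the three numbers $j_a=u_a-\frac n2$ are positive integers, $N_0$ is the dimension of the space of invariants in the tensor product of the $\g$-modules with highest weights $(j_a,1^{k_a},0,\dots,0)$. Otherwise $N_0=0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{dim} with $\sigma_a=\Lambda^{k_a}$ and $\Delta_a=\frac n2-u_a$. Its last term is $-N_0$. Its first term counts the equivariant maps $\Lambda^k\otimes\Lambda^\ell\to\Lambda^{k+\ell}$ that are homogeneous polynomials of degree $2m$ in $\zeta\in\C^n$. By classical invariant theory, a basis consists of the three maps that send $\varphi\otimes\psi$ to
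$$|\zeta|^{2m}\varphi\wedge\psi,\qquad|\zeta|^{2m-2}\,\zeta\wedge\iota_\zeta\varphi\wedge\psi,\qquad|\zeta|^{2m-2}\,\zeta\wedge\varphi\wedge\iota_\zeta\psi .$$

The second term requires $N\neq0$ and $d\in\{n-1,n-2\}$. If all $F_a$ are trivial, then $d=2(k+\ell)$ or $d\geq n$. If exactly one is non-trivial, then $N=0$. If all three are non-trivial, then $d=0$ or $d\geq n$. If exactly two are non-trivial, they must be isomorphic and the corresponding $V_a$ must have degree $0$. This forces $k=\ell=1$, $\Delta_3=n-2$ and $\Delta_1=\Delta_2=1-m<0$, and gives $\eta$.

Let $\{a,b,c\}=\{1,2,3\}$. Then $\nu_{ab}=0$ unless $u_a$, $u_b$ and $j=2m-u_a-u_b=-\Delta_c$ are positive integers. In that case \eqref{nures} reads $\nu_{ab}=w(u_a-u_b)-w(u_a+u_b)$, where $w(i)$ is the multiplicity of the eigenvalue $i$ of $H$ on $(F_c\otimes\Lambda^{k_a}\otimes\Lambda^{k_b})^{{\rm SO}(n)}$, with $H$ acting on $F_c$ only. Write $[j]=z^{j-1}+z^{j-3}+\dots+z^{1-j}$. By the branching rule of \cite{ts}, the ${\rm SO}(n)$-types of $F_c$ are hooks with $k_c-1$, $k_c$ or $k_c+1$ rows. Two such hooks occur in $\Lambda^{k_a}\otimes\Lambda^{k_b}$, each once. The first is $(1^{k_c})$, whose multiplicity space in $F_c$ has $H$-character $[j][2]$. The second is $(2,1^{k_c-2})$ if $c=3$ and $(2,1^{k_c})$ otherwise, with character $[j-1]$. Hence $\sum_iw(i)z^i=[j+1]+2[j-1]$, which gives $\nu_{ab}=f(u_a,u_b)$.
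\end{proof}

We end with the case $k=\ell=0$, for any $n\geq3$. The first term of Theorem \ref{dim} is then $1$, the second is $0$, and $\sum_iw(i)z^i=[j+1]$ for $j\geq0$. The dimension is therefore $3$ if $u_1,u_2,u_3$ all lie in $\{1,\dots,m\}$. It is $2$ if exactly two of them do and their sum exceeds $m$, and it is $1$ otherwise. This recovers the classification of \cite{cl}; compare \cite[Section 1]{cly}.

\end{document}
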